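# The generalized Chekanov theorem without lifting of isotopies

Claude

*Autonomous unpublished manuscript*

## Introduction

A Legendrian submanifold of $J^1M$ can be regarded as a multi-valued function on $M$. Chekanov [5] and Chaperon [4] showed that it obeys the Morse and Lyusternik–Shnirel'man inequalities if it is Legendrian isotopic to the 1-jet of a function. Pushkar' [11] started instead from a function on the total space $E$ of a compact bundle over $M$, and obtained inequalities in terms of the topology of $E$. In both cases the main task is to carry a generating family along the isotopy.

The proof in [11] lifts the isotopy from $J^1M$ to $J^1E$ and quotes Chekanov's theorem there. The usual proof of that theorem lifts the isotopy again, to the jet space of a Euclidean space, where a composition formula is available (see [1] for the Lagrangian version, and [7], [8] for other treatments). Each lifted Hamiltonian has non-compact support and must be truncated without changing the Legendrian downstairs. This requires care: the general lifting lemma stated in [7] is false [12].

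In this note we prove Pushkar's theorem without lifting any isotopy and without quoting Chekanov's theorem. We embed $M$ in $\mathbf R^n$ and apply a small contactomorphism of $J^1M$ to the restrictions of affine functions to $M$. One formula then gives the new generating family. It involves an auxiliary point of $\mathbf R^n$, and the critical point equations themselves force this point onto $M$. The bundle enters only through parallel transport.

The division of an isotopy into small steps comes from Chaperon [3] and from Laudenbach and Sikorav [10], who treated the Hamiltonian case directly on $M$. For $E=M=\mathbf R^n$, formula (1) below is, up to notation, Chaperon's contact composition formula [4], whose Lagrangian prototype is in [13]. The cut-off at infinity and the Morse theory are standard. What is new, as far as I know, is the use of this formula on a closed manifold and an arbitrary compact bundle with no extension of the contactomorphism.

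In §1 the theorem is stated and reduced to two assertions. In §2 the generating family is constructed. In §3 its critical points are counted.

# 1 Critical points of quasifunctions

## 1.1 Statement of the theorem

Throughout, $M$ is a closed manifold and $\pi:E\to M$ is a smooth bundle whose fiber is a closed manifold. Points of $J^1M=T^*M\times\mathbf R$ are written $(q,P,z)$, and the contact form is $\alpha=dz-P\,dq$.

Let $F$ be a function on the total space of a bundle over $M$, with local coordinates $q$ on the base and $\eta$ on the fiber. Put
$$\Sigma_F=\{F_\eta=0\},\qquad i_F=(q,F_q,F):\Sigma_F\to J^1M .$$
Neither depends on the coordinates.

*Definition.* The function $F$ is a *generating family* of a Legendrian submanifold $\Lambda$ if the equations $F_\eta=0$ are regular (their differentials are independent along $\Sigma_F$) and $i_F$ is a diffeomorphism onto $\Lambda$. An *$E$-quasifunction* is a Legendrian submanifold that is isotopic, through embedded Legendrians, to one with a generating family $E\to\mathbf R$.

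*Definition.* A point of $\Lambda$ is *critical* if $P=0$ there. It is *non-degenerate* if the projection $\Lambda\to T^*M$ is transversal to the zero section at that point.

Let $b_i(E,\mathbf F)$ be the Betti numbers over a field $\mathbf F$, and let $q_i(E)$ be the least number of generators of $\operatorname{Tors}H_i(E,\mathbf Z)$. For a commutative ring $A$, let $\operatorname{cl}(E,A)$ be the greatest length of a non-zero product of classes of positive degree in $H^*(E,A)$.

**Theorem 1.1** ([11, Theorem 1.1]) *The number of critical points of an $E$-quasifunction is at least*

a) $\sum_i\bigl(b_i(E,\mathbf R)+2q_i(E)\bigr)$, *if all of them are non-degenerate;*

b) $\sum_i b_i(E,\mathbf F)$ *for every field $\mathbf F$, if all of them are non-degenerate;*

c) $\operatorname{cl}(E,A)+1$ *for every commutative ring $A$.*

## 1.2 Proof of Theorem 1.1

We regard $E\times\mathbf R^m$ as a bundle over $M$. A function $F(e,w)$ on it is *quadratic at infinity* if $F-Q$ has bounded differential for some non-degenerate quadratic form $Q(w)$. The case $m=0$ is allowed. We shall prove the following two assertions.

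**Theorem 1.2** *Let $\Lambda_t\subset J^1M$, $t\in[0,1]$, be an isotopy of embedded Legendrians. Suppose that $\Lambda_0$ has a generating family on $E\times\mathbf R^m$ which is quadratic at infinity. Then $\Lambda_1$ has a generating family on some $E\times\mathbf R^{m'}$ which equals a non-degenerate quadratic form on $\mathbf R^{m'}$ outside a compact set.*

**Theorem 1.3** *If a function on $E\times\mathbf R^{m'}$ equals a non-degenerate quadratic form on $\mathbf R^{m'}$ outside a compact set, then its critical points satisfy the estimates* a), b), c).

Given an $E$-quasifunction $\Lambda$, let $G$ be the family provided by Theorem 1.2 with $m=0$. The equations $G_\eta=0$, $G_q=0$ show that $i_G$ is a bijection between the critical points of $G$ and those of $\Lambda$.

At such a point, the kernel of the Hessian of $G$ consists of the vectors tangent to $\Sigma_G$ on which $dG_q=0$. It corresponds to the kernel of $dP$ on the tangent space of $\Lambda$. Since $\dim\Lambda=\dim M$, this kernel vanishes exactly when the critical point of $\Lambda$ is non-degenerate. So Theorem 1.3, applied to $G$, gives Theorem 1.1. □

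# 2 Construction of the generating family

## 2.1 Notation

The manifold $\Lambda_0$ is compact, because the initial family is quadratic at infinity. By the isotopy extension theorem [9, Theorem 2.6.2], an isotopy of closed Legendrian submanifolds extends to a compactly supported contact isotopy. Thus $\Lambda_t=\varphi_t(\Lambda_0)$, where $\varphi_0=\mathrm{id}$ and all the $\varphi_t$ are supported in one compact set $K\subset J^1M$.

Embed $M$ in $\mathbf R^n$. Let $r$ be a smooth retraction onto $M$ of its $2\delta$-neighborhood. By compactness there is a number $R$ such that
$$|P\circ dr_x|<R\quad\text{whenever}\quad \operatorname{dist}(x,M)\le\delta,\quad (r(x),P,z)\in\textstyle\bigcup_t\Lambda_t. \qquad(*)$$

Fix a connection in $E$ and a compactly supported smooth map $\kappa:\mathbf R^n\to\{|v|<2\delta\}$ with $\kappa(v)=v$ for $|v|\le\delta$. Define $T:E\times\mathbf R^n\to E$ by letting $T(e,v)$ be the parallel transport of $e$ along the path $r(\pi(e)+\theta\kappa(v))$, $0\le\theta\le1$. We need two properties of $T$:

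- for $|v|<\delta$, it maps the fiber over $q$ diffeomorphically onto the fiber over $r(q+v)$;
- for large $|v|$, it does not depend on $v$.

For $(p,c)\in\mathbf R^n\times\mathbf R$, let $\ell_{p,c}$ be the function $q\mapsto c+p\cdot q$ on $M$.

## 2.2 Images of affine functions

**Lemma 2.1** *Let $\varphi$ be a contactomorphism supported in $K$ and sufficiently $C^1$-close to the identity. Then there is a function*
$$g(q,p,c)=c+p\cdot q+s(q,p,c)$$
*on $M\times\mathbf R^n\times\mathbf R$, with $s$ compactly supported, such that $\lambda=g_c$ and $\xi=g_p/g_c\in\mathbf R^n$ have the following properties:*

(i) *$\frac12<\lambda<2$ and $|\xi-q|<\delta$ everywhere;*

(ii) *for $|p|<R$ and every $c$, the map $q\mapsto\xi$ is a diffeomorphism of $M$ onto itself, and*
$$\varphi\bigl(j^1\ell_{p,c}(\xi)\bigr)=(q,g_q,g).$$

*Proof:* For $(\xi,p,c)$ in $D=M\times\{|p|\le R+1\}\times\mathbf R$, write $\varphi(j^1\ell_{p,c}(\xi))=(q,P,z)$. For large $|c|$ the jet lies outside $K$, so $q=\xi$ and $z=c+p\cdot q$ outside a fixed compact part of $D$. As $\varphi$ tends to the identity, $q\to\xi$ and $z-c-p\cdot q\to0$ in $C^1(D)$.

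Hence, for $\varphi$ close to the identity, $\xi\mapsto q$ is a diffeomorphism of $M$ for each $(p,c)$. We may therefore take $(q,p,c)$ as coordinates on $D$. In these coordinates $z=c+p\cdot q+s_0$, where $s_0$ is compactly supported and $C^1$-small.

The pull-back of $\alpha$ by $(\xi,p,c)\mapsto j^1\ell_{p,c}(\xi)$ is $d(c+p\cdot\xi)-p\cdot d\xi=dc+\xi\cdot dp$. Since $\varphi^*\alpha$ is proportional to $\alpha$, there is a function $\lambda$ with
$$dz-P\,dq=\lambda\,(dc+\xi\cdot dp).$$
Thus $z_q=P$, $z_c=\lambda$ and $z_p=\lambda\xi$.

Put $s=\beta(p)s_0$, where $\beta$ is a fixed cut-off function supported in $|p|<R+1$ and equal to $1$ for $|p|\le R$. This gives (ii). Property (i) holds because $s$ is $C^1$-small, $\lambda=1+s_c$ and $\xi=(q+s_p)/(1+s_c)$. □

## 2.3 Proof of Theorem 1.2

For large $N$, Lemma 2.1 applies to each of the contactomorphisms $\varphi_{k/N}\circ\varphi_{(k-1)/N}^{-1}$, $1\le k\le N$. The choice of $N$ does not involve any generating family. It is therefore enough to apply the following assertion $N$ times.

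**Proposition 2.2** *Let $\Lambda$ be one of the $\Lambda_t$, and let $F$ be a generating family of $\Lambda$ on $X=E\times\mathbf R^m$, quadratic at infinity. Let $\varphi$ be as in Lemma 2.1. Then $\varphi(\Lambda)$ has a generating family on $X\times\mathbf R^{2n}$ which equals a non-degenerate quadratic form on $\mathbf R^{m+2n}$ outside a compact set.*

*Proof:* Write $\pi$ also for the projection $X\to M$, and let $T$ act on $X$ through the factor $E$. For $(y,v,p)\in X\times\mathbf R^n\times\mathbf R^n$ put
$$q=\pi(y),\qquad x=q+v,\qquad f=F(T(y,v)),\qquad c=f-p\cdot x,$$
and define
$$G(y,v,p)=g(q,p,c)=f-p\cdot v+s(q,p,c).\qquad(1)$$
Since $g_c=\lambda$ and $g_p=\lambda\xi$,
$$dG=g_q\,dq+\lambda\bigl(df-p\cdot dx+(\xi-x)\cdot dp\bigr).\qquad(2)$$

a) *Fiberwise critical points.* By (2), $G_p=\lambda(\xi-x)$. So on $\Sigma_G$ we have $x=\xi$, and hence $|v|<\delta$ by (i).

In the region $|v|<\delta$, write $T(y,v)=(r(x),\eta)$ in local bundle coordinates on $X$. By the first property of $T$, we can use $(q,x,\eta,p)$ as local coordinates, and then $f=F(r(x),\eta)$. By (2), the derivatives of $G$ along the fiber coordinates $p,\eta,x$ are $\lambda$ times the left-hand sides of the equations
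$$\xi-x=0,\qquad F_\eta(r(x),\eta)=0,\qquad F_q(r(x),\eta)\circ dr_x-p=0.\qquad(3)$$
The last two equations and $(*)$ give $|p|<R$. Thus $\Sigma_G$ lies in the open set $\Omega=\{|v|<\delta,\ |p|<R\}$, where (ii) applies. In particular $x=\xi\in M$ on $\Sigma_G$.

b) *The generated Legendrian.* The number $c$ depends only on $(x,\eta,p)$. By (ii), we may therefore replace the coordinate $q$ on $\Omega$ by $\xi\in M$. By (i), every choice of $(\xi,x,\eta,p)$ with $x=\xi$ and $|p|<R$ corresponds to a point of $\Omega$, and this point is unique.

In the coordinates $(\xi,x,\eta,p)$, the first and third equations of (3) simply express $x$ and $p$ through $(\xi,\eta)$. What remains is the regular system $F_\eta(\xi,\eta)=0$, and for each of its solutions $|p|<R$ by $(*)$. Hence (3) is regular, and $(y,v,p)\mapsto T(y,v)$ is a diffeomorphism from $\Sigma_G$ onto $\Sigma_F$.

On $\Sigma_G$ we have $c+p\cdot\xi=F(\xi,\eta)$. Also, $p$ restricts to $F_q(\xi,\eta)$ on the tangent space to $M$ at $\xi$, because $dr_\xi$ is the identity on that space. In other words, $j^1\ell_{p,c}(\xi)=i_F(\xi,\eta)$. By (2) and (ii),
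$$i_G=(q,g_q,g)=\varphi\circ i_F\circ T\quad\text{on }\Sigma_G .$$
So $G$ is a generating family of $\varphi(\Lambda)$.

c) *Behavior at infinity.* Write $y=(e,w)$, and let $Q(w)$ be the quadratic form of $F$. Put $u=(w,v,p)$ and $Q'(u)=Q(w)-p\cdot v$; this form is non-degenerate.

The function $f-Q$ has bounded differential, by the assumption on $F$ and the second property of $T$. Since $s$ is bounded, (1) gives $G-Q'=O(1+|u|)$. At fixed $e$, formula (2) gives
$$G_w=\lambda f_w,\qquad G_v=\lambda(f_v-p),\qquad G_p=\lambda(\xi-q-v).$$
By (i), it follows that $\nabla_uG=\lambda\nabla Q'+O(1)$.

Take a compactly supported smooth function $\chi:\mathbf R^{m+2n}\to[0,1]$ equal to $1$ for $|u|\le2$. For $\rho\ge1$ put $\chi_\rho(u)=\chi(u/\rho)$ and
$$\widetilde G=Q'+\chi_\rho\,(G-Q').$$
The term $(G-Q')\nabla\chi_\rho$ is bounded uniformly in $\rho$. Hence, uniformly in $\rho$,
$$\nabla_u\widetilde G=(1-\chi_\rho+\chi_\rho\lambda)\,\nabla Q'+O(1),$$
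and the coefficient of $\nabla Q'$ is at least $\frac12$.

For large $\rho$, therefore, neither $G$ nor $\widetilde G$ has fiberwise critical points with $|u|\ge\rho$. The two functions agree for $|u|\le2\rho$. Thus $\widetilde G$ also generates $\varphi(\Lambda)$, and it equals $Q'$ outside a compact set. □

**Remark 2.3.** The case $m>0$ of Theorem 1.2 shows that Theorem 1.1 also holds for the good $E$-quasifunctions of [11, Remark 1.6]. The case $m=0$ contains [11, Theorem 1.2], on which the applications to self-intersections and wave fronts in [11, §§2, 4] are based. The case $E=M$ contains Chekanov's theorem.

# 3 Counting the critical points

Theorem 1.3 is classical (compare [6]). We derive it from the handle attachment theorem and the deformation lemma [2, Chapter I].

*Proof of Theorem 1.3.* Let $G$ equal $Q$ outside a compact set, and write $X^b=\{G\le b\}$. The gradient flow of $G$ is complete, and $|\nabla G|$ is bounded away from zero outside a compact set. So Morse theory applies to $G$ as on a closed manifold.

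For large $a$, all critical values lie in $(-a,a)$ and $X^{\pm a}=E\times\{Q\le\pm a\}$. Consequently
$$(X^a,X^{-a})\simeq E\times(D^k,S^{k-1}),\qquad(4)$$
where $k$ is the index of $Q$.

a), b) Suppose that $G$ is Morse. The pair (4) then has a free chain complex with one generator for each critical point. With any coefficients, its homology is that of $E$ shifted by $k$. Taking coefficients in $\mathbf F$ gives b).

By the Smith normal form, the integral complex is a direct sum of copies of $\mathbf Z$ and of complexes $\mathbf Z\xrightarrow{\,d\,}\mathbf Z$ with $d\ne0$. There are $\sum b_i(E,\mathbf R)$ summands of the first kind and at least $\sum q_i(E)$ of the second. This gives a).

c) We may assume that $G$ has finitely many critical points. Let $c_1<\dots<c_l$ be its critical values, and choose numbers
$$-a=a_0<c_1<a_1<\dots<c_l<a_l=a.$$
Let $\tau\in H^k(X^a,X^{-a};\mathbf Z)$ come from the generator of $H^k(D^k,S^{k-1};\mathbf Z)$. Since $\tau\ne0$, we have $l\ge1$. Take any classes $\omega_1,\dots,\omega_l\in H^*(E,A)$ of positive degree. We show by induction that $\tau\omega_1\cdots\omega_j$ vanishes on $(X^{a_j},X^{-a})$. For $j=0$ this is trivial.

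Let $B$ be a disjoint union of small open balls around the critical points of level $c_j$. The deformation lemma pushes $X^{a_j}$ into $\{G<c_j\}\cup B$, keeping $X^{-a}$ inside itself. The set $\{G<c_j\}$ deformation retracts onto $X^{a_{j-1}}$, so $\tau\omega_1\cdots\omega_{j-1}$ vanishes on it relative to $X^{-a}$. The class $\omega_j$ vanishes on $B$. Their product therefore vanishes on the union of these two open sets, and hence on $(X^{a_j},X^{-a})$.

For $j=l$ we obtain $\tau\omega_1\cdots\omega_l=0$. By (4) and the Künneth formula, $\omega_1\cdots\omega_l=0$. Hence $l\ge\operatorname{cl}(E,A)+1$. □
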